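\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pp}{\overline{p}}
\newcommand{\qq}{\overline{q}}
\newcommand{\vv}{\overline{v}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\rt}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}
\title{A sharp open mapping theorem for Esakia spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the modulus of openness of the projections between the duals of finitely generated free Heyting algebras. If the domain has $N_j$ balls of radius $2^{-j}$, the modulus is asymptotic to $N_{n-2}/2$ when at least two variables are kept, and to $2N_{n-3}$ when one is kept. This sharpens the open mapping theorem of van Gool and Reggio, whose proof gives $2N_n-1$. It also yields the worst-case implication depth of intuitionistic uniform interpolants, which is non-elementary.
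\end{abstract}

This paper gives an asymptotically optimal form of the theorem of van Gool and Reggio \cite{vGR} that homomorphisms between finitely presented Heyting algebras have open dual maps. The central case is the projection $E(\pp,\qq)\to E(\pp)$ between the duals of two free algebras. In these spaces, two points are at distance less than $2^{-n}$ when they agree on all formulae with at most $n$ nested implications. Let $R(n)$ be least such that the image of every ball of radius $2^{-n}$ is a union of balls of radius $2^{-R(n)}$, and let $N_j$ be the number of balls of radius $2^{-j}$ in the domain. We prove, for every non-empty $\qq$, that
\[
R(n)\sim\tfrac12N_{n-2}\quad\text{if }\#\pp\geq2,\qquad\qquad R(n)\sim2N_{n-3}\quad\text{if }\#\pp=1.
\]
The sequence $N_j$ grows like a tower of exponentials. So no elementary function bounds $R$, even when one variable is kept and one is forgotten.

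The function $R$ measures the cost of uniform interpolation in intuitionistic propositional logic ($\IPC$). Uniform interpolants were constructed syntactically by Pitts \cite{Pit}, and semantically by Ghilardi and Zawadowski \cite{GZ} and Visser \cite{Vis}; see \cite{vG} for a survey. For a single forgotten variable, the proof in \cite{vGR} gives $R(n)\leq2N_n-1$, which is at least doubly exponential in the true value. Visser bounds the depth of the interpolants by about twice the number of subformulae that are variables or implications. Applied to normal forms of depth $n$, this gives $(2+o(1))N_{n-1}$. Darni\`ere \cite{Dar} and Ye \cite{Ye} have given model-theoretic derivations of the qualitative theorem. Lower bounds on the \emph{size} of modal interpolants are proved in \cite{tCKW}, but we know of no earlier non-elementary lower bound for $R$.

Our upper bound is an induction along chains of theories, an idea that belongs to \cite{GZ,Vis}. Those arguments spend two implications on each step of a chain. We show that, with few exceptions, one implication pays for two steps. Most of the work goes into the matching lower bounds, which require finite Kripke models in which almost every ball of a given radius plays a part.

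Section~\ref{s:prelim} collects the background. Section~\ref{s:main} states the main theorem and derives two consequences, one for extensions of arbitrary Heyting algebras and one for uniform interpolants. Section~\ref{s:types} develops the tools, and Section~\ref{s:upper} proves the upper bounds. After the estimates of Section~\ref{s:count}, the lower bounds are proved in Sections~\ref{s:two} and~\ref{s:one}, up to a separation lemma that occupies Section~\ref{s:sep}.

\begin{notation}
The cardinality of $S$ is $\#S$. In a poset, $\up S$ and $\dn S$ are the up-set and the down-set generated by $S$. The elements of $\up x$, including $x$ itself, are the \emph{successors} of $x$. Asymptotic notation refers to $n\to\infty$, with the sets of variables fixed.
\end{notation}

\section{Esakia duality and Kripke models}\label{s:prelim}

The Esakia space $H_*$ of a Heyting algebra $H$ is the poset of its prime filters, with the topology generated by the sets $\widehat a=\{x\mid a\in x\}$ and their complements \cite{Esa}. The dual $g$ of a homomorphism is continuous and is a \emph{p-morphism}, that is, $g(\up x)=\up g(x)$ for all $x$. We write $E(\vv)$ for the dual of the free algebra on a finite set $\vv$.

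A \emph{Kripke model} over $\vv$ is a poset, possibly infinite, with a monotone assignment of a \emph{colour}, a subset of $\vv$, to each point. The formulae forced at a point form an element of $E(\vv)$, its \emph{theory}. Colour-preserving p-morphisms preserve theories. The space $E(\vv)$ is a model in which each point is its own theory, and the theory map of a finite model is a p-morphism.

The \emph{degree} $|\phi|$ of a formula is its nesting depth of $\to$, where $\neg\phi$ abbreviates $\phi\to\bot$. Write $x\leq_jy$ if every formula of degree at most $j$ in $x$ is in $y$, and let $\sim_j$ be the associated equivalence. The class $B_j(x)$ of $x$ under $\sim_j$ is the ball of radius $2^{-j}$ around $x$. A union of such balls is called \emph{$j$-saturated}. The \emph{$j$-type} $[w]_j$ of a point $w$ of a model is defined by
\[
[w]_0:=\text{the colour of }w,\qquad [w]_{j+1}:=[\up w]_j,\qquad\text{where }[S]_j:=\{[w]_j\mid w\in S\}.
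\]
We use the following standard facts; see \cite[Sections 3--4]{vGR} and \cite[Section 4]{Vis}.

\begin{proposition}\label{p:basic}
Let $x,y\in E(\vv)$ and $j\geq0$.
\begin{enumerate}
\item $x\sim_jy$ iff $[x]_j=[y]_j$, and $x\leq_{j+1}y$ iff $[x]_{j+1}\supseteq[y]_{j+1}$.
\item The sets $\widehat\phi$ with $|\phi|\leq j$ are exactly the up-sets for $\leq_j$. The balls form a basis of clopen sets.
\item A point of a Kripke model has the same types as its theory.
\end{enumerate}
\end{proposition}

In particular, if $C$ is $j$-saturated then $\dn C$ is $(j+1)$-saturated, and a $j$-saturated up-set is defined by a formula of degree at most $j+1$.

Let $J\subseteq E(\vv)$ be finite, and let $c$ be a colour contained in the colours of its points. We write $\rt J_c$ for the theory of a new root of colour $c$ placed under $\up J$, and $\rt J$ for $\rt J_\emptyset$. If $J$ has a least element, of colour $c$, then $\rt J_c$ is that element. If $\up J$ is finite, then $\up\rt J_c=\{\rt J_c\}\cup\up J$.

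For one variable $v$, the space $E(v)$ is the Rieger--Nishimura \emph{ladder} \cite{Nis}. It consists of points $r_0,r_1,\dots$ and a least point $r_\infty$. The variable $v$ holds only at $r_0$, and $r_i<r_{i'}$ iff $i'\leq i-2$. Thus $r_i=\rt{\{r_{i-2},r_{i-3}\}}$ for $3\leq i<\infty$, and $\#\up r_i\geq i$. An induction on $j$ shows that
\begin{equation}\label{e:ladder}
\text{the $\sim_j$-classes of $E(v)$ are }\{r_0\},\dots,\{r_j\}\text{ and }\{r_i\mid j<i\leq\infty\}.
\end{equation}
For $v\in\vv$, the points of $E(\vv)$ at which all other variables hold form a $0$-saturated up-set isomorphic to $E(v)$. We denote its points by $r_i^v$.

\section{The modulus of openness and uniform interpolation}\label{s:main}

Fix disjoint sets $\pp$ and $\qq$ of $l\geq1$ and $m\geq1$ variables. Put $E:=E(\pp,\qq)$ and $Y:=E(\pp)$, and let $f\colon E\to Y$ be dual to the inclusion of free algebras. The map $f$ is onto, preserves each $\sim_j$, and satisfies $f(\rt J_c)=\rt{f(J)}_{c\cap\pp}$. Let $X_j:=[E]_j$ and $N_j:=\#X_j$. The \emph{modulus of openness} of $f$ is
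\[
R(n):=\min\{R\mid B_R(f(x))\subseteq f(B_n(x))\text{ for all }x\in E\}.
\]
Equivalently, $R(n)$ is least such that every set $f(B_n(x))$ is $R(n)$-saturated.

\begin{theorem}\label{t:main}
Let $m\geq1$ be arbitrary.
\begin{enumerate}
\item If $l\geq2$, then $R(n)\leq\frac12N_{n-2}+\frac32N_{n-3}+1$ for all $n\geq3$, and $R(n)=(\frac12+o(1))N_{n-2}$.
\item If $l=1$, then $R(n)\leq2N_{n-3}+1$ for all $n\geq3$, and $R(n)=(2+o(1))N_{n-3}$.
\end{enumerate}
\end{theorem}

We split the theorem into two more precise statements. The first depends only on the number of types above the given point.

\begin{proposition}\label{p:upper}
Let $n\geq3$ and $x\in E$. The set $f(B_n(x))$ is $d$-saturated for
\[
d=\left\lfloor\tfrac12\#[x]_{n-1}+\tfrac32\#[x]_{n-2}\right\rfloor+1.
\]
If $l=1$, it is also $(2\#[x]_{n-2}+1)$-saturated.
\end{proposition}

\begin{proposition}\label{p:lower}
There are integers $K(n)$, with $K(n)\geq(\frac12-o(1))N_{n-2}$ if $l\geq2$ and $K(n)\geq(2-o(1))N_{n-3}$ if $l=1$, such that for all large $n$ there are $x\in E$ and $y\sim_{K(n)}f(x)$ with the following properties:
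\begin{enumerate}
\item[(a)] $y\neq f(z)$ whenever $x\leq_nz$;
\item[(b)] $y\not\leq f(z)$ whenever $x\sim_nz$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main} from Propositions~\ref{p:upper} and~\ref{p:lower}]
The upper bounds hold because $\#[x]_{j+1}\leq N_j$. Property (a) gives $R(n)>K(n)$. Finally, $N_{n-3}=o(N_{n-2})$ by Lemma~\ref{l:count} below.
\end{proof}

The same modulus works over an arbitrary base. The proof is the usual amalgamation by a fibre product of posets, which goes back to Maksimova \cite{Mak}.

\begin{corollary}\label{c:rel}
Let $H$ be any Heyting algebra and $\overline b\in H^l$. Let $H'$ be obtained from $H$ by adjoining generators $\qq$ subject to a relation $\phi(\overline b,\qq)=\top$. Then the dual map $g\colon H'_*\to H_*$ is open.

More precisely, let $n\geq|\phi|$, $x\in H'_*$ and $y\in H_*$. If $y$ and $g(x)$ agree on all terms in $\overline b$ of degree at most $R(n)$, then $y=g(x')$ for some $x'$ that agrees with $x$ on all terms in $\overline b,\qq$ of degree at most $n$.
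\end{corollary}

\begin{proof}
Let $\gamma\colon H_*\to Y$ and $\eta\colon H'_*\to E$ be dual to the evaluations at $\overline b$ and at $(\overline b,\qq)$, so that $f\eta=\gamma g$. By hypothesis there is $z\sim_n\eta(x)$ with $f(z)=\gamma(y)$, and then $\phi\in z$. Give
\[
W:=\{(y',z')\in\up y\times\up z\mid\gamma(y')=f(z')\}
\]
the product order. Both projections are p-morphisms, since $\gamma$ and $f$ are. They induce homomorphisms from $H$ and from the free algebra on $\pp,\qq$ into the algebra of up-sets of $W$. These send $\overline b$ and $\pp$ to the same tuple, and the second sends $\phi$ to $W$. Hence they induce a homomorphism on $H'$. The elements of $H'$ whose image contains $(y,z)$ form a prime filter $x'$ with $g(x')=y$ and $\eta(x')=z$. Openness follows, because $\overline b$ and $n$ can be enlarged to accommodate any basic neighbourhood of $x$.
\end{proof}

Every homomorphism between finitely presented algebras has this form, so Corollary~\ref{c:rel} contains the theorem of \cite{vGR}.

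As in \cite[Section 2]{vGR}, the right and left uniform interpolants of $\phi(\pp,\qq)$ with respect to $\qq$ are the formulae with $\widehat{\phi_R}=f(\widehat\phi)$ and $\widehat{\phi_L}=(\dn f(\widehat\phi^{\,c}))^c$. Let $D_R(n)$ be the least $d$ such that $\phi_R$ is equivalent to a formula of degree at most $d$ whenever $|\phi|\leq n$. Define $D_L(n)$ in the same way.

\begin{corollary}\label{c:ui}
$D_R(n)=(1+o(1))R(n)$ and $D_L(n)=(1+o(1))R(n-1)$.
\end{corollary}

\begin{proof}
Let $|\phi|\leq n$. The up-set $f(\widehat\phi)$ is $R(n)$-saturated, so $D_R(n)\leq R(n)+1$.

The map $C\mapsto\dn f(C)$ preserves unions. It also preserves binary intersections of down-sets. Indeed, suppose $y\leq f(z_1),f(z_2)$, let $c$ be the colour of $y$, and choose $z_0$ with $f(z_0)=y$. Then $\rt{\{z_0,z_1,z_2\}}_c$ lies below $z_1$ and $z_2$ and is mapped to $y$. By Proposition~\ref{p:basic}, $\widehat\phi^{\,c}$ is a union of finite non-empty intersections of sets $\dn B_{n-1}(z)$. Since $\dn f(\dn C)=\dn f(C)$, the up-set $\widehat{\phi_L}$ is $(R(n-1)+1)$-saturated. So $D_L(n)\leq R(n-1)+2$.

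Now take $x,y$ as in Proposition~\ref{p:lower}. The set $\{z\mid x\leq_nz\}$ is defined by a formula of degree at most $n$, whose right interpolant separates $y$ from $f(x)$ by (a). The set $(\dn B_n(x))^c$ is defined by a formula of degree at most $n+1$, whose left interpolant separates them by (b). Thus $D_R(n)$ and $D_L(n+1)$ both exceed $K(n)$.
\end{proof}

\section{Types step-by-step}\label{s:types}

Order $X_j$ by $\leq_j$; for $j\geq1$ this is reverse inclusion. A type $a=[x]_{j+1}$ is a subset of $X_j$ with least element $\pi(a):=[x]_j$, called its \emph{root}. In particular, $N_{j+1}\leq2^{N_j}$. The colour of $a$ is that of $x$. If $[\up J]_j=X_j$, then $[\rt J]_{j+1}=X_j$. So the full set $X_j$ is the least element of $X_{j+1}$, and in this role we denote it by $\bot_{j+1}$.

\begin{lemma}\label{l:label}
Let $W$ be a Kripke model over $\pp,\qq$ and let $\lambda\colon W\to X_{j+1}$. Suppose that each $w\in W$ has the colour of $\lambda(w)$ and that $\lambda(w)=\{\pi(\lambda(w'))\mid w'\geq w\}$. Then $[w]_{j+1}=\lambda(w)$ for all $w$.
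\end{lemma}

\begin{proof}
Choose $z_w\in E$ of type $\lambda(w)$. The equality $[\up z_w]_i=\{[z_{w'}]_i\mid w'\geq w\}$ holds for $i=j$, hence for all $i\leq j$. By induction on $i\leq j+1$, it follows that $[w]_i=[z_w]_i$ for all $w$.
\end{proof}

As a special case, for $a\in X_{j+1}$ of colour $c$ and finite $J\subseteq E$,
\begin{equation}\label{e:root}
a=\{\pi(a)\}\cup[\up J]_j\quad\Longrightarrow\quad[\rt J_c]_{j+1}=a.
\end{equation}

Let $j\geq2$. Call $a\subseteq X_{j-1}$ \emph{complete} if for all $t\in a$ and $u\in t$ there is $t'\in a$ with $t'\subseteq t$ and $\pi(t')=u$. Such a $t'$ is a \emph{witness} for $u$ in $t$. Unions of complete sets are complete. The next lemma is Ghilardi's description of the posets $X_j$ \cite{Ghi}; see also \cite{BG}.

\begin{lemma}\label{l:complete}
Let $j\geq2$. The elements of $X_j$ are the complete subsets of $X_{j-1}$ that have a least element. For $a\in X_j$, let $e(a)$ be the theory of the root of the Kripke model $(a,\leq_{j-1})$. Then $[e(a)]_j=a$ and $\up e(a)=\{e(a\cap\up t)\mid t\in a\}$.
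\end{lemma}

\begin{proof}
Types are complete by their definition. If $a$ is complete, Lemma~\ref{l:label} applies to the inclusion $a\to X_{j-1}$, so each point $t$ of the model $a$ has $(j-1)$-type $t$. A least point therefore has $j$-type $a$. The last assertion holds because the model is finite.
\end{proof}

A selective filtration shows that few witnesses are needed. For $j\geq3$ put $\beta_j:=N_{j-2}^{N_{j-3}}$.

\begin{lemma}\label{l:small}
If $j\geq3$ and $t\in a\in X_j$, there is $b\in X_j$ with $b\subseteq a$, $\pi(b)=t$ and $\#b\leq\beta_j$.
\end{lemma}

\begin{proof}
We obtain $\#b\leq N_{j-2}^{\#\pi(t)}$ by induction on $\#\pi(t)$, which is at most $N_{j-3}$. Each $u\in t\setminus\{\pi(t)\}$ is a proper subset of $\pi(t)$. Choose a witness $t_u\in a$ for $u$ in $t$, and let $b_u$ be given by the inductive hypothesis for $t_u$. There are at most $N_{j-2}-1$ such $u$, so $b:=\{t\}\cup\bigcup_ub_u$ is as required.
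\end{proof}

An up-set of $E$ is \emph{$j$-rigid} if it is finite and its points have distinct $j$-types. For example, $\{e(b)\mid b\in X_j,\ \#b\leq\beta\}$ is a $j$-rigid up-set for every $\beta$. The following lemma is the principle behind Jankov--de Jongh formulae.

\begin{lemma}\label{l:rigid}
Let $G\subseteq W$ be up-sets of $E$ such that no point of $G$ is $\sim_j$-equivalent to a different point of $W$. If $[\up z]_{j+1}\subseteq[W]_{j+1}$ and $z\sim_jg\in G$, then $z=g$.
\end{lemma}

\begin{proof}
The point $z$ is $\sim_{j+1}$-equivalent to a point of $W$, which must be $g$. So each $z'\geq z$ is $\sim_j$-equivalent to a unique $\gamma(z')\in\up g$, and by the same argument $z'\sim_{j+1}\gamma(z')$. The subsets $\gamma(\up z')$ and $\up\gamma(z')$ of $G$ then have the same $j$-types, so they coincide. Thus $\gamma$ is a colour-preserving p-morphism, and $z=\gamma(z)=g$.
\end{proof}

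If $\up g$ is finite, it is $j$-rigid for large $j$. Taking $G=W=\up g$, we see that then $B_{j+2}(g)=\{g\}$.

\section{The upper bounds}\label{s:upper}

Fix $n=k+2\geq3$ and $x\in E$. Let $S:=[x]_n\subseteq X_{k+1}$, and let $O$ be the up-set $\{z\mid[\up z]_{k+1}\subseteq S\}$. For $s\in S$ put
\[
U_s:=\{f(z)\mid z\in O,\ [z]_{k+1}=s\}.
\]
We shall describe $U_s$ in terms of the sets $U_{s'}$ with $s'\subsetneq s$. Fix $s\in S$, with root $u$, and put
\[
S_s:=\{s'\in S\mid s'\subseteq s,\ \pi(s')\neq u\},\qquad O_s:=\{z\in O\mid[z]_{k+1}\subseteq s\}.
\]
For $y\in Y$, the set of $k$-types \emph{available} at $y$ is
\begin{equation}\label{e:av1}
\alpha(y):=\{u\}\cup\{\pi(s')\mid s'\in S_s,\ y\in\dn U_{s'}\}\subseteq s.
\end{equation}
Every point of the up-set $O_s$ has $k$-type $u$ or has its $(k+1)$-type in $S_s$. Hence also
\begin{equation}\label{e:av2}
\alpha(y)=\{u\}\cup[\{z\in O_s\mid f(z)\geq y\}]_k.
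\end{equation}
Call $y$ \emph{good} if $\alpha(y)\in S$ and the colour of $y$ is the $\pp$-part of the colour of $u$.

\begin{lemma}\label{l:glue}
A point $y$ lies in $U_s$ iff $y$ is good, $\alpha(y)=s$, and every $y'\geq y$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $y'$ is good;
\item[(ii)] $y'\in U_{s'}$ for some $s'\in S_s$;
\item[(iii)] $y'\in U_{s'}$ for some $s'\in S$ with $s'\subseteq s$ and $\#s'\leq\#s-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=f(z)$ with $z\in O$ of type $s$. Any $y'\geq y$ is $f(z')$ for some $z'\geq z$. With $s':=[z']_{k+1}$ we have $y'\in U_{s'}$, and $s'\subseteq\alpha(y')\subseteq s$ by \eqref{e:av2}. If $\pi(s')\neq u$, then (ii) holds. Otherwise $y'$ has the required colour. It is then good if one of the two inclusions is an equality, and satisfies (iii) if both are strict. The case $z'=z$ shows that $y$ is good and $\alpha(y)=s$.

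Conversely, let $V$ be the set of good successors of $y$. Form a model $W$ on the disjoint union of the posets $V$ and $O_s$, by placing $y'\in V$ below $z\in O_s$ when $y'\leq f(z)$. Give the points of $V$ the colour of $u$. This colouring is monotone, since $u$ is least in $s$.

By hypothesis, every successor of $y$ lies in $V\cup f(O_s)$. So the map $W\to Y$ given by the inclusion on $V$ and by $f$ on $O_s$ is a p-morphism, and it preserves the $\pp$-part of colours. Label $y'\in V$ by $\alpha(y')$, a type with root $u$, and label $z\in O_s$ by $[z]_{k+1}$. By \eqref{e:av2}, Lemma~\ref{l:label} applies, and all labels are in $S$. Therefore the theory of $y$ in $W$ lies in $O$, has type $s$, and is mapped to $y$ by $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Put $\delta(s):=\lfloor\frac12\#s+\frac32\#\pi(s)\rfloor\geq2$. We show by induction on $\#s$ that $U_s$ is $\delta(s)$-saturated. If $s'\in S_s$, then $s'\subsetneq s$ and $\pi(s')\subsetneq\pi(s)$, so $\delta(s')\leq\delta(s)-2$. By \eqref{e:av1}, both $\alpha(y)$ and the goodness of $y$ depend only on the $(\delta(s)-1)$-type of $y$. In case (iii) we have $\delta(s')\leq\delta(s)-1$. So each of (i)--(iii) defines a $(\delta(s)-1)$-saturated set, and Lemma~\ref{l:glue} completes the induction.

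If $l=1$, we show in the same way that $U_s$ is $d$-saturated for $d:=2\#\pi(s)$. As before, $\alpha$ and goodness depend only on the $(d-1)$-type, so by \eqref{e:ladder} they are constant on $\{r_i\mid i\geq d\}$. The only $\sim_d$-class with more than one point is $\{r_i\mid i>d\}$. Suppose that one of its points lies in $U_s$. Then every $r_i$ with $i\geq d$ is good and has $\alpha(r_i)=s$. The points $r_0,\dots,r_{d-1}$ lie above the given point, so each satisfies one of (i)--(iii). By Lemma~\ref{l:glue}, the whole class lies in $U_s$.

It remains to pass to the ball. With $s_0:=[x]_{k+1}$, we claim that
\[
f(B_n(x))=U_{s_0}\cap\bigcap_{s\in S}\dn U_s.
\]
The inclusion from left to right is clear. Given $y$ in the right-hand side, choose $z_s\in O$ of type $s$ for each $s\in S$, with $f(z_s)\geq y$ and $f(z_{s_0})=y$. Let $z:=\rt{\{z_s\mid s\in S\}}_c$, where $c$ is the colour of $x$. Then $f(z)=y$. Also $[z]_{k+1}=s_0$ by \eqref{e:root}, and hence $[z]_n=S$. This proves the claim. Since $s\subseteq s_0$ and $\pi(s)\subseteq\pi(s_0)$ for all $s\in S$, both bounds follow.
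\end{proof}

\section{Counting types}\label{s:count}

For a finite antichain $A\subseteq E$ with $\#A\geq4$, put
\[
A^+:=\{\rt J\mid J\subseteq A,\ \#J=\lfloor\#A/2\rfloor\}.
\]
Such layers are familiar from the construction of universal models \cite{Bel}. We use the elementary bound $\binom{d}{\lfloor d/2\rfloor}\geq\max(2^{d/2},\frac32d)$ for $d\geq4$.

\begin{lemma}\label{l:layer}
If $\up A$ is $j$-rigid, then $A^+$ is an antichain with $\binom{\#A}{\lfloor\#A/2\rfloor}$ elements, and $\up A^+=A^+\cup\up A$ is $(j+1)$-rigid.
\end{lemma}

\begin{proof}
A point of $\up A$ has at most one successor in $A$. So $\rt J\notin\up A$ and $A\cap\up\rt J=J$, which gives the first assertion. The $(j+1)$-type of $\rt J$ contains at least two elements of $[A]_j$, and that of a point of $\up A$ contains at most one. If $\rt J$ and $\rt{J'}$ have the same $(j+1)$-type, with root $u$, then $[J]_j\setminus\{u\}=[J']_j\setminus\{u\}$. As $\#J=\#J'$, this forces $J=J'$.
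\end{proof}

\begin{lemma}\label{l:tower}
There are $j_0$ and antichains $A_j\subseteq E$, for $j\geq j_0$, such that:
\begin{enumerate}
\item $\up A_j$ is $j$-rigid, $\#A_j\geq N_{j-1}^7$, and $A_{j+1}=A_j^+$;
\item every point of $\up A_j$ of non-empty colour lies in $\up A_{j_0}$, and the points of $A_j$ have empty colour if $j>j_0$;
\item if $l=1$, then $f$ takes a single value $r_{i_0}$, with $i_0<\infty$, on $\bigcup_{j>j_0}A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Four maximal points of distinct colours form a $0$-rigid antichain. Iterating Lemma~\ref{l:layer} on it shows that $N_j$ is not bounded by any doubly exponential function of $j$. Hence there is $j_0\geq2$ with $N_{j_0}\geq N^{10}$, where $N:=N_{j_0-1}\geq4$.

The points $e(a)$, for $a\in X_{j_0}$, form a $j_0$-rigid up-set. Those for which $a$ has a given root form an antichain, and there are $N$ possible roots. If $l=1$, then $f(e(a))$ has at most $N$ successors, so it is one of $r_0,\dots,r_N$. The pigeonhole principle gives an antichain $A_{j_0}$ with at least $N^7$ points, on which $f$ is constant if $l=1$. Put $A_{j+1}:=A_j^+$. Inductively,
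\[
\#A_{j+1}\geq2^{N_{j-1}^7/2}\geq2^{7N_{j-1}}\geq N_j^7.
\]
Items (2) and (3) follow from the definition of $A^+$.
\end{proof}

\emph{From now on $k:=n-2$ is large.} We set
\[
\nu:=N_{k-4},\qquad M:=N_{k-1},\qquad L:=2^{2^{\nu^3}},\qquad Z:=\{t\in X_{k-1}\mid\#t\leq\beta_{k-1}\}.
\]
We have $\log_2N_{k-2}\leq2^\nu$ and $\log_2\beta_k\leq4^\nu$. Also $\beta_{k-1}\leq2^{\nu^2}$ and $\#Z\leq N_{k-2}^{\beta_{k-1}}$, so $\log_2\#Z\leq2^{\nu^2+\nu}$. Together with Lemma~\ref{l:tower}, this gives
\begin{equation}\label{e:sizes}
N_{k-2},\ \beta_k,\ \#Z\ \leq L^{o(1)},\qquad N_{k-2}\geq\#A_{k-2}\geq2^{\nu^7/2},\qquad M\geq\#A_{k-1}\geq L.
\end{equation}

\begin{lemma}\label{l:count}
We have $N_k\geq2^{M-\#Z-1}=2^{(1-o(1))N_{k-1}}$. If $Q\subseteq X_{k-1}$ and $\#Q\geq L$, then all but $o(N_k)$ types $a\in X_k$ satisfy $\#(a\cap Q)\geq L/4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:small}, for all $u\in t\in X_{k-1}$ the set $Z$ contains a witness for $u$ in $t$. So every subset of $X_{k-1}$ containing $Z\cup\{\bot_{k-1}\}$ belongs to $X_k$, which gives the first assertion. By Hoeffding's inequality \cite{Hoe}, at most $2^M\exp(-\#Q/8)$ subsets of $X_{k-1}$ contain fewer than a quarter of the elements of $Q$. This number is at most $2^{\#Z+1}\exp(-L/8)N_k=o(N_k)$.
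\end{proof}

\section{The lower bound for two or more variables}\label{s:two}

In this section $l\geq2$. The key is to realise almost all $k$-types in pairs, in such a way that $f$ tells the pairs apart but identifies the two members of each pair.

\begin{lemma}\label{l:pairs}
There are $P=(\frac12-o(1))N_k$ and a $k$-rigid up-set $G$ with the following properties.
\begin{enumerate}
\item $G$ is the union of an up-set $G_0$ and $2P$ further points $x_1,x_1^+,\dots,x_P,x_P^+$, whose other successors all lie in $G_0$.
\item $[G_0]_{k-1}=X_{k-1}$ and $\bot_k\notin[G]_k$.
\item The points $\tau_i:=f(x_i)$ are distinct and lie outside $f(G_0)$, and $f(x_i^+)=\tau_i$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:lower} for $l\geq2$]
Define points $h_j$ for $2\leq j\leq P$ and $g_j$ for $3\leq j\leq P$ by
\begin{align*}
h_j&:=\big\langle G_0\cup\{x_i\mid i\leq j\}\cup\{x_i^+\mid i\leq j\}\cup\{h_i\mid i\leq j-1\}\cup\{g_i\mid i<j\}\big\rangle,\\
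g_j&:=\big\langle G_0\cup\{x_i\mid i\leq j\}\cup\{x_i^+\mid i\leq j-2\}\cup\{h_i\mid i\leq j-2\}\cup\{g_i\mid i<j\}\big\rangle.
\end{align*}
The sets in brackets are up-sets, and all the new points have $k$-type $\bot_k$. Let $W$ be the union of $G$ and the new points. Take $x:=g_P$, $y:=f(h_P)$ and $K(n):=P-3$.

We first show that $f(h_j)\sim_{j-3}f(g_j)$ for $j\geq3$. Both points have empty colour, which settles the case $j=3$. For $j\geq4$, the images under $f$ of the two sets in brackets differ at most in $f(h_{j-1})$. Inductively, this point is $\sim_{j-4}$-equivalent to $f(g_{j-1})$, which belongs to both images. So $f(h_j)\sim_df(g_j)$ implies $f(h_j)\sim_{d+1}f(g_j)$ for each $d\leq j-4$, as required. In particular, $y\sim_{K(n)}f(x)$.

Call $z$ \emph{tame} if $[\up z]_{k+1}\subseteq[W]_{k+1}$. By Lemma~\ref{l:rigid}, a tame point $z$ either lies in $G$, or is $\sim_{k+1}$-equivalent to some $w\in\{g_j,h_j\}$ and satisfies $G\cap\up z=G\cap\up w$. In the second case we say that $z$ has \emph{level} $j$.

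The $\tau_i$ are pairwise incomparable, and a point of $f(G)$ lies below at most one of them. The image of a tame point outside $G$ lies below $\tau_1$ and $\tau_2$. So the only tame points mapped to $\tau_i$ are $x_i$ and $x_i^+$. As $f$ is a p-morphism, it follows that a tame point $z$ has level $j$ iff $\{i\mid f(z)\leq\tau_i\}=\{1,\dots,j\}$. Thus the level of a tame point is determined by its image.

To prove (a), suppose that $x\leq_nz$ and $f(z)=y$. Choose $z=z_P\leq z_{P-1}\leq\dots\leq z_2$ with $f(z_j)=f(h_j)$. Each $z_j$ is tame and has level $j$. The only point of level $P$ in $\up x$ is $g_P$, so $z_P\sim_{k+1}g_P$. If $z_j\sim_{k+1}g_j$, then $x_{j-1}^+$ is not above $z_j$, hence not above $z_{j-1}$. So $z_{j-1}\not\sim_{k+1}h_{j-1}$, and therefore $z_{j-1}\sim_{k+1}g_{j-1}$ if $j\geq4$. We end with $z_2\not\sim_{k+1}h_2$. This is absurd, as $h_2$ is the only point of level $2$ in $W$.

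For (b), suppose that $z\sim_nx$ and $y\leq f(z)$. Then $z$ has level $P$, and $f(z)=f(w)$ for some $w\geq h_P$. This $w$ has level $P$ too, so $w=h_P$ and $f(z)=y$, contradicting (a).
\end{proof}

Lemma~\ref{l:pairs} rests on a large supply of balls with disjoint images, which we construct in Section~\ref{s:sep}.

\begin{lemma}\label{l:sep}
There is a set $Q\subseteq X_{k-1}$ of at least $L$ types of empty colour such that the sets $Y_s:=\{f(z)\mid[z]_{k-1}=s\}$, for $s\in Q$, are pairwise disjoint.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:pairs}]
\emph{Step 1: pairing the types.} Fix $v\in\qq$. Put $t_i:=[r_i^v]_{k-1}$ for $i\leq k$, and $u_i:=[r_i^v]_{k-2}$ for $i\leq k-1$. By \eqref{e:ladder}, the only type with root $u_i$ is $t_i$ when $i\leq k-2$. The types with root $u_{k-1}$ are
\[
t_{k-1}=\{u_0,\dots,u_{k-3},u_{k-1}\}\qquad\text{and}\qquad t_k=t_{k-1}\cup\{u_{k-2}\}.
\]
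Call $a\in X_k$ \emph{typical} if $\#(a\cap Q)\geq L/4$ and $t_0,\dots,t_{k-1}\in a$. We show that all but $o(N_k)$ types are typical. For $i\in\{k-2,k-1\}$, let
\[
Q_i:=\{[\rt{J\cup\{r_i^v\}}]_{k-1}\mid J\subseteq A_{k-2}\}.
\]
Such a type determines $[J]_{k-2}$, except for whether it contains the root of that type. So $\#Q_i\geq2^{\#A_{k-2}-1}\geq L$. By Lemma~\ref{l:count}, all but $o(N_k)$ types $a$ meet $Q_{k-2}$ and $Q_{k-1}$ and have $\#(a\cap Q)\geq L/4$.

Let $a$ be such a type. The elements of $Q_{k-2}$ contain $u_{k-2}$, so $t_{k-2}\in a$ by completeness. The elements of $Q_{k-1}$ contain $u_0,\dots,u_{k-3},u_{k-1}$. They omit $u_{k-2}$, because the only point of that type is $r_{k-2}^v$, which is outside $\up A_{k-2}$ for large $k$ by Lemma~\ref{l:tower}(2). By completeness, $t_0,\dots,t_{k-3},t_{k-1}\in a$. So $a$ is typical.

If $a$ is typical, then so are $a\cup\{t_k\}$ and $a\setminus\{t_k\}$. Indeed, $\pi(a)$ contains $t_{k-2}\cup t_{k-1}=t_k$. The type $t_k$ has non-empty colour, unlike $\pi(a)$ and the elements of $Q$. So both sets have least element $\pi(a)$ and the same intersection with $Q$. The first is complete because $t_0,\dots,t_{k-2},t_k$ are witnesses for the elements of $t_k$. The second is complete because $t_{k-1}$ can replace $t_k$ as a witness.

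The typical types thus fall into pairs $a$ and $a^+:=a\cup\{t_k\}$, with $t_k\notin a$. Discard the pair with $a^+=\bot_k$. There remain $P=(\frac12-o(1))N_k$ pairs.

\emph{Step 2: many images for each pair.} Put $\sigma:=N_{k-2}$ and $\beta:=(\sigma+1)\beta_k$. By \eqref{e:sizes}, $\beta\leq L/32\leq M/32$. Let
\[
G_0:=\{e(b)\mid b\in X_k,\ \#b\leq\beta\}.
\]
This up-set is $k$-rigid, and $[G_0]_k$ contains neither $\bot_k$ nor any typical type. By Lemma~\ref{l:small}, $[G_0]_{k-1}=X_{k-1}$.

Fix one of our pairs $a,a^+$. For $t\in a$, let $b_t\subseteq a$ be given by Lemma~\ref{l:small}. Put
\[
G_a:=\{g\in G_0\mid[g]_k\subseteq a\},\qquad T:=f(G_a).
\]
Given $(s_1,\dots,s_\sigma)\in(a\cap Q)^\sigma$, the set $b:=b_{\pi(a)}\cup b_{s_1}\cup\dots\cup b_{s_\sigma}$ is a type with $e(b)\in G_a$, and $\up f(e(b))$ meets every $Y_{s_i}$. On the other hand, a point of $T$ has at most $\beta$ successors. By Lemma~\ref{l:sep}, it serves in this way at most $\beta^\sigma$ tuples. Therefore
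\[
\#T\geq\big(L/(4\beta)\big)^\sigma\geq8^\sigma\geq M^3.
\]
Now consider the sets $J$ with $\{e(b_t)\mid t\in a\}\subseteq J\subseteq G_a$ and $\#J\leq2M$. For each of them, $\rt J$ has $k$-type $a$ by \eqref{e:root}, and has at most $2M\beta+1\leq M^2$ successors. Every $M$-tuple of points of $T$ lies above some $f(\rt J)$. Counting tuples again, $f(\rt J)$ takes at least
\[
(M^3/M^2)^M>2^M\geq N_k
\]
different values.

Let $b^+\subseteq a^+$ be given by Lemma~\ref{l:small} for the root $t_k$. By \eqref{e:root}, $\rt{J\cup\{e(b^+)\}}$ has $k$-type $a^+$. It has the same image as $\rt J$. Indeed, both $e(b^+)$ and $e(b_{t_0})\in J$ are mapped to the unique point of $Y$ at which all of $\pp$ holds.

\emph{Step 3: the choice.} Treat the $P$ pairs in turn. For the $i$-th pair, choose $J$ so that $f(\rt J)$ lies outside $f(G_0)\cup\{\tau_1,\dots,\tau_{i-1}\}$. This is possible because $\#G_0+P\leq N_k$. Put $x_i:=\rt J$ and $x_i^+:=\rt{J\cup\{e(b^+)\}}$. The resulting up-set $G$ has all the stated properties.
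\end{proof}

\section{The lower bound for one variable}\label{s:one}

In this section $l=1$, so $Y$ is the ladder. We construct a point $x$ whose $n$-type forces $f(x)$ to be a point far down the ladder. Each $(k-1)$-type will pay for two steps.

\begin{proof}[Proof of Proposition~\ref{p:lower} for $l=1$]
\emph{Step 1: a rigid base.} Let $G_0:=\{e(t)\mid t\in Z\}$. By Lemma~\ref{l:small}, $[G_0]_{k-2}=X_{k-2}$, and by \eqref{e:sizes}, $\bot_{k-1}\notin Z$. For $t\in X_{k-1}\setminus(Z\cup\{\bot_{k-1}\})$ of colour $c$, put
\[
d_t:=\rt{\{e(t')\mid t'\in Z,\ t'\subseteq t\}}_c.
\]
This point has $(k-1)$-type $t$, by Lemma~\ref{l:small} and \eqref{e:root}. Let $\Delta$ be the set of all $d_t$. Then $G_0\cup\Delta$ is a $(k-1)$-rigid up-set, and the points of $\Delta$ are minimal in it.

By Lemma~\ref{l:tower}(3) and \eqref{e:ladder}, every point with its $(k-1)$-type in $[A_{k-1}]_{k-1}$ is mapped to $r_{i_0}$. So at least $L-\#Z-1$ points of $\Delta$ are mapped to $r_{i_0}$. Put $i_1:=\#Z+4N_{k-2}+2\leq L^{o(1)}$. Choose distinct points $d^i\in\Delta$ with $f(d^i)=r_{i_0}$, for $i_0+3\leq i\leq i_1$. For $i\leq i_0+2$ choose $w_i\in G_0$ with $f(w_i)=r_i$; this is possible by \eqref{e:ladder}, since $[G_0]_{k-2}=X_{k-2}$. Define
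\[
w_i:=\rt{\{w_{i-2},w_{i-3},d^i\}}\qquad(i_0+3\leq i\leq i_1).
\]
Then $f(w_i)=r_i$ for all $i\leq i_1$. Next choose a set $\Delta_1\subseteq\Delta$ of $4N_{k-2}$ points, different from all the $d^i$. Call the points $\rt{G_0\cup J}$, for $J\subseteq\Delta_1$, \emph{markers}. There are $2^{4N_{k-2}}\geq M^4$ markers, all of $(k-1)$-type $\bot_{k-1}$.

Let $G$ be the up-set consisting of $G_0$, $\Delta$, the $w_i$ and the markers. We check that it is $k$-rigid. The markers have distinct $k$-types, and their $(k-1)$-type does not occur in $G_0\cup\Delta$. Now let $i\geq i_0+3$. The point $d^i$ is the only point of $G$ with its $(k-1)$-type, since $r_{i_0}$ is alone in its $\sim_{k-1}$-class. So a point of $G$ that is $\sim_k$-equivalent to $w_i$ lies below $d^i$. It is therefore $d^i$, or some $w_{i'}$ with $i'\geq i$. The first case is excluded by $r_i\not\sim_kr_{i_0}$, and the case $i'>i$ by $w_i\not\leq d^{i'}$.

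The markers are minimal in $G$. Each marker and each point of $G_0\cup\Delta$ has fewer than $i_1$ successors, so its image is among $r_0,\dots,r_{i_1-1}$.

\emph{Step 2: two steps for each type.} Remove from $\Delta$ the set $\Delta_1$, the points $d^i$, and the points that are $\sim_{k-1}$-equivalent to some $w_i$. What remains is a set $\Gamma$ of $(1-o(1))M$ points, on which we fix an arbitrary linear order. The \emph{trace} of a point $w\in E$ is $\{d\in\Gamma\mid[d]_{k-1}\in[w]_k\}$; it depends only on $[w]_k$. The points of $G\setminus\Gamma$ have empty trace, and each $d\in\Gamma$ has trace $\{d\}$.

For $C\subseteq\Gamma$ with $\#C\geq2$, let $C'$ and $C''$ be obtained by deleting the largest and the second largest element of $C$, respectively. Put $w(i,C):=w_i$ for $i\leq i_1$. For $i>i_1$ and $2\#C\geq i-i_1+2$, define recursively
\[
w(i,C):=\big\langle G_0\cup C\cup\{w(i-2,C'),\ w(i-3,C''),\ \mu(i,C)\}\big\rangle,
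\]
where $\mu(i,C)$ is a marker. Let $i_2:=i_1+2\#\Gamma-2$ and $x:=w(i_2,\Gamma)$. Each set $C$ met in computing $x$ is an initial segment of $\Gamma$ with at most one element added. So at most $2M^3$ pairs $(i,C)$ with $i>i_1$ occur, and we can give them distinct markers. Call the corresponding points $w(i,C)$ \emph{main}.

A main point $w(i,C)$ has image $r_i$, $(k-1)$-type $\bot_{k-1}$, and trace $C$, where $\#C\geq2$. Hence no point of $G$ is $\sim_k$-equivalent to a different point of $W:=G\cup\up x$. Every main point $w=w(i,C)$ also has the following two properties.
\begin{enumerate}
\item[(A)] If $w'\in W$ and $[w']_{k+1}\subseteq[w]_{k+1}$, then $w'\geq w$.
\item[(B)] Each of $w(i-2,C')$ and $w(i-3,C'')$ is the only point of $\up w$ with its $k$-type.
\end{enumerate}
Both are clear for points of $G$, whose $k$-types occur only once in $W$. If $w'$ in (A) is main, then its marker lies above $w$, and this happens only when $w'\geq w$. For (B), note that traces decrease strictly along chains of main points, and that $C'$ and $C''$ are incomparable.

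\emph{Step 3: types determine images.} We claim that if $x\leq_nz$ and $z\sim_{k+1}w\in\up x$, then $f(z)=f(w)$. For $w\in G$ this is Lemma~\ref{l:rigid}. For a main point $w=w(i,C)$ we use induction on $i$.

Let $z'\geq z$. By (A), $z'\sim_{k+1}w'$ for some $w'\geq w$. If $w'\neq w$, then $f(z')=f(w')\in\{r_0,\dots,r_{i-2}\}$ by the cases already settled. Suppose that $w'=w$. Then $z'$ has successors with the $k$-types of $w(i-2,C')$ and $w(i-3,C'')$. By (A) and (B), these successors also have the $(k+1)$-types of those two points, so their images are $r_{i-2}$ and $r_{i-3}$. Hence $f(z')=r_{i'}$ for some $i'\geq i$. In particular, $f(z)=r_{i'}$ with $i'\geq i$, and $r_{i-1}\notin f(\up z)=\up f(z)$. This forces $f(z)=r_i$ and proves the claim.

Thus $x\leq_nz$ implies $f(z)\geq r_{i_2}$, and $x\sim_nz$ implies $f(z)=r_{i_2}$. The point $y:=r_{i_2+1}$ is incomparable with $r_{i_2}$, so it satisfies (a) and (b). By \eqref{e:ladder}, $y\sim_{K(n)}f(x)$ for $K(n):=i_2-1\geq(2-o(1))N_{n-3}$.
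\end{proof}

\section{Proof of Lemma~\ref{l:sep}}\label{s:sep}

Assume $l\geq2$, and put $j:=k-3$. We first build a large rigid antichain that $f$ does not collapse.

\medskip
\noindent\textbf{Claim.} \emph{There is a set $D$ of $\nu^4$ pairwise $\leq_j$-incomparable points such that $\up D$ is $j$-rigid and, for $g\in\up D$ and $d\in D$, the relation $f(g)\leq f(d)$ implies $g=d$.}

\begin{proof}[Proof of Claim]
Take distinct $p_1,p_2\in\pp$, and let
\[
D_0:=\{r_h^{p_1},\ r_{h+1}^{p_1},\ r_h^{p_2},\ r_{h+1}^{p_2}\},
\]
where $h\geq1$ is so large that $f(D_0)$ misses the finite set $f(\up A_{j_0})$. This choice does not depend on $k$. The set $D_0$ is an antichain. The map $f$ is an order embedding on $\up D_0$, since all of $\qq$ holds there. The points of $f(D_0)$ have non-empty colour, so they lie outside the up-set $f(\up A_{j-1})$ by Lemma~\ref{l:tower}(2). With $G_0:=\up D_0\cup\up A_{j-1}$, we obtain the case $i=0$ of the condition
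\begin{equation}\label{e:dagger}\tag{$\dagger_i$}
g\in G_i,\ \ d\in D_i,\ \ f(g)\leq f(d)\quad\Longrightarrow\quad g=d.
\end{equation}

Let $\rho:=8N_{j-2}$, so that $2^{\rho/2}\geq N_{j-1}^4=\nu^4$. Since $\#A_{j-1}\geq\rho^2$, we can choose disjoint sets $C_1,\dots,C_\rho\subseteq A_{j-1}$, each of size $\rho$. Suppose that $1\leq i\leq\rho$ and that $D_{i-1}$ and $G_{i-1}$ are defined. Select as many subsets $J\subseteq D_{i-1}$ of size $\lfloor\#D_{i-1}/2\rfloor$ as possible, up to a maximum of $\nu^4$. Assign to them distinct sets $\kappa(J)\subseteq C_i$ of size $\rho/2$. Let $D_i$ consist of the points $\rt{J\cup\kappa(J)}$, and let $G_i:=G_{i-1}\cup D_i$.

We verify \eqref{e:dagger} by induction. Let $w=\rt{J\cup\kappa(J)}\in D_i$. The point $f(w)$ lies below two points of $f(D_{i-1})$. By $(\dagger_{i-1})$ it is outside the up-set $f(G_{i-1})$, so no $g\in G_{i-1}$ has $f(g)\leq f(w)$. Suppose next that $f(w')\leq f(w)$, where $w'=\rt{J'\cup\kappa(J')}\in D_i$, and let $d\in J$. Then $f(w')<f(d)$, so $f(g)\leq f(d)$ for some $g\in J'\cup\kappa(J')$. By $(\dagger_{i-1})$ we have $g=d$, and so $d\in J'$, as $d\notin A_{j-1}$. Hence $J=J'$.

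This proves \eqref{e:dagger}, and shows that distinct sets $J$ give distinct points. It follows that $\#D_i\geq\min(\nu^4,\frac32\#D_{i-1})$, and so $\#D_\rho=\nu^4$. Put $D:=D_\rho$.

It remains to consider types. For large $k$, each point of the fixed finite set $\up D_0$ is alone in its $\sim_{j-2}$-class. Hence $G_0$ is $(j-1)$-rigid. Each point of $G_\rho\setminus G_0$ lies below two points of $D_0$, whereas no point of $G_0$ does. So the $(j-1)$-type of a point of $G_0$ occurs only once in $G_\rho$. Consequently, the $j$-type of $w=\rt{J\cup\kappa(J)}\in D_i$ determines $A_{j-1}\cap\up w$. This set is contained in $C_1\cup\dots\cup C_i$ and meets $C_i$ in $\kappa(J)$, so it determines $i$ and $w$. Thus $G_\rho$ is $j$-rigid. Finally, if $w,w'\in D$ and $w\leq_jw'$, then $\kappa(J')\subseteq\kappa(J)$ for the corresponding sets, and hence $w=w'$.
\end{proof}

Let $G:=\up D$, $W:=\up D^{++}=G\cup D^+\cup D^{++}$ and $Q:=[D^{++}]_{k-1}$. By Lemma~\ref{l:layer}, the up-set $W$ is $(k-1)$-rigid, and $\log_2\#Q\geq\frac12 2^{\nu^4/2}\geq\log_2L$. The types in $Q$ have empty colour. We must show that if $z\sim_{j+2}w\in D^{++}$, then $f(z)$ determines $w$.

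Every point of $W\setminus G$ lies below two points of $D$. If such a point were $\sim_j$-equivalent to a point of $G$, then two distinct points of $D$ would be $\leq_j$-comparable. So Lemma~\ref{l:rigid} applies to $G\subseteq W$. It shows that a successor of $z$ with the $j$-type of a point of $G$ is equal to that point. For $z'\in E$ and $y\in Y$, put
\[
\theta(z'):=\{d\in D\mid[d]_j\in[z']_{j+1}\},\qquad\omega(y):=\{d\in D\mid y\leq f(d)\}.
\]
If $z'\geq z$ or $z'\in W$, then $\theta(z')=D\cap\up z'\subseteq\omega(f(z'))$.

We show that $\theta(z')=\omega(f(z'))$ when $z'\geq z$. Let $d\in\omega(f(z'))$, and choose $z''\geq z'$ with $f(z'')=f(d)$. By the Claim, $\theta(z'')\subseteq\omega(f(d))=\{d\}$. The point $z''$ is $\sim_{j+1}$-equivalent to a point of $W$, and that point lies in $G$ because $\#\theta(z'')\leq1$. Hence $z''\in G$, and the Claim gives $z''=d$. So $d\in\theta(z')$, as required.

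Since $f$ is a p-morphism and $\theta$ depends only on $(j+1)$-types, we conclude that
\[
\{\omega(y)\mid y\geq f(z)\}=\{\theta(z')\mid z'\geq z\}=\{D\cap\up g\mid g\geq w\}.
\]
The members of this family of size $\lfloor\#D/2\rfloor$ are exactly the sets $J\subseteq D$ for which $\rt J$ belongs to $D^+\cap\up w$. Thus $f(z)$ determines $D^+\cap\up w$, and with it $w$.\qed

\section*{Concluding remarks}

Theorem~\ref{t:main} covers every non-trivial projection between duals of finitely generated free Heyting algebras, since $f$ is constant when $l=0$ and is the identity when $m=0$. The two regimes reflect the shape of the target. With two or more variables, $Y$ has wide antichains, and every pair of $(n-2)$-types can be made to cost one implication. The ladder is too narrow for this, and only changes of $(n-2)$-type along a chain contribute.

We have determined the leading term of $R(n)$, but not its exact value, nor its behaviour for fixed $n$ as the number of variables grows. Corollary~\ref{c:ui} compares degrees with degrees, and does not settle how the length of a uniform interpolant depends on the length of the formula. It would also be natural to look for the corresponding moduli in the modal logics $\mathbf{GL}$ and $\mathbf{Grz}$.

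\begin{thebibliography}{99}

\bibitem{Bel} F.~Bellissima, \emph{Finitely generated free Heyting algebras}, J. Symbolic Logic \textbf{51} (1986), 152--165.

\bibitem{BG} N.~Bezhanishvili and M.~Gehrke, \emph{Finitely generated free Heyting algebras via Birkhoff duality and coalgebra}, Log. Methods Comput. Sci. \textbf{7} (2011), no.~2.

\bibitem{tCKW} B.~ten Cate, L.~Kuijer and F.~Wolter, \emph{The size of interpolants in modal logics}, arXiv:2511.04577, 2025.

\bibitem{Dar} L.~Darni\`ere, \emph{On the model-completion of Heyting algebras}, arXiv:1810.01704, 2018.

\bibitem{Esa} L.~Esakia, \emph{Topological Kripke models}, Soviet Math. Dokl. \textbf{15} (1974), 147--151.

\bibitem{Ghi} S.~Ghilardi, \emph{Free Heyting algebras as bi-Heyting algebras}, C. R. Math. Rep. Acad. Sci. Canada \textbf{14} (1992), 240--244.

\bibitem{GZ} S.~Ghilardi and M.~Zawadowski, \emph{A sheaf representation and duality for finitely presented Heyting algebras}, J. Symbolic Logic \textbf{60} (1995), 911--939.

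\bibitem{vG} S.~van Gool, \emph{Uniform interpolation}, arXiv:2512.15391, 2025.

\bibitem{vGR} S.~J.~van Gool and L.~Reggio, \emph{An open mapping theorem for finitely copresented Esakia spaces}, Topology Appl. \textbf{240} (2018), 69--77.

\bibitem{Hoe} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Mak} L.~L.~Maksimova, \emph{Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras}, Algebra and Logic \textbf{16} (1977), 427--455.

\bibitem{Nis} I.~Nishimura, \emph{On formulas of one variable in intuitionistic propositional calculus}, J. Symbolic Logic \textbf{25} (1960), 327--331.

\bibitem{Pit} A.~M.~Pitts, \emph{On an interpretation of second order quantification in first order intuitionistic propositional logic}, J. Symbolic Logic \textbf{57} (1992), 33--52.

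\bibitem{Vis} A.~Visser, \emph{Uniform interpolation and layered bisimulation}, G\"odel '96, Lecture Notes in Logic, vol.~6, Springer, 1996, pp.~139--164.

\bibitem{Ye} L.~Ye, \emph{Topological (semi-)Galois theory for local Heyting algebras}, arXiv:2612.01438, 2026.

\end{thebibliography}

\end{document}
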